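\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CLA}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem{DEF}{Definition}
\newcommand{\ve}{\varepsilon}

\title{The Sharp Minimum Degree Condition for\\ Spanning Ladders in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a bipartite graph with parts $U$ and $V$ of size $n$, and let $\delta_U$ and $\delta_V$ be the minimum degrees in the two parts. By a theorem of Moon and Moser, $G$ is hamiltonian if $\delta_U+\delta_V\ge n+1$. A spanning ladder gives much more, since it contains every 2-factor of $K_{n,n}$. In 2010, Czygrinow, DeBiasio and Kierstead found a spanning ladder when $n$ is large, $\delta_U+\delta_V\ge n+2$, and both minimum degrees are linear in $n$. They left open whether the last assumption is needed. We show that it is not, and we determine for large $n$ all pairs $(\delta_U,\delta_V)$ that force a spanning ladder. These are the pairs with $\delta_U+\delta_V\ge n+1$, with the single exception of $\delta_U=\delta_V=(n+1)/2$. When one minimum degree is at least $11n/12$, the proof is elementary and works for every $n$.
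\end{abstract}

\section{Introduction}

Let $G(U,V)$ be a bipartite graph with $|U|=|V|=n\ge 2$, and write $\delta_U$ and $\delta_V$ for the least degree in $U$ and in $V$. In 1963, Moon and Moser~\cite{MM} proved a bipartite analogue of Ore's theorem. It implies that $G$ is hamiltonian whenever $\delta_U+\delta_V\ge n+1$. One would like to know how much more is needed to split $G$ into cycles of arbitrary prescribed even lengths.

Two conjectures address this question. Amar~\cite{Amar} proposed in 1986 that $\delta_U+\delta_V\ge n+k$ suffices for every 2-factor with $k$ even cycles. Wang~\cite{Wang} proposed in 1999 that $\delta(G)\ge n/2+1$ suffices for any number of cycles. Czygrinow and Kierstead~\cite{CK} proved Wang's conjecture for large $n$ by finding a spanning \emph{ladder}, that is, a copy of the $2\times n$ grid. This one graph contains all the required 2-factors.

Czygrinow, DeBiasio and Kierstead~\cite{CDK} then proved Amar's conjecture for large $n$. They showed that $\delta_U+\delta_V\ge n+2$ forces a spanning ladder if $\delta(G)\ge n/(200k)+1$ and $n$ is large in terms of $k$. With no assumption on $\delta(G)$, they needed $\delta_U+\delta_V\ge n+C$ for a large constant $C$. This left open whether $n+2$ is always enough for large $n$, which would be a common strengthening of the two conjectures in that range. We answer this question and obtain the exact condition for every pair of minimum degrees.

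\begin{THM}\label{main}
There exists $n_0$ such that the following holds for $n\ge n_0$. Let $G(U,V)$ be a bipartite graph with $|U|=|V|=n$ and $\delta_U+\delta_V\ge n+1$. Then $G$ has a spanning ladder, except possibly when $\delta_U=\delta_V=(n+1)/2$.
\end{THM}

Any $s\ge2$ consecutive rungs of a ladder span a cycle of length $2s$. In a balanced bipartite graph of maximum degree at most two, the path components of odd order can be joined in pairs to form paths of even order. Hence we have the following.

\begin{COR}
If $n\ge n_0$ and $\delta_U+\delta_V\ge n+2$, then $G$ contains every balanced bipartite graph on $2n$ vertices with maximum degree at most two.
\end{COR}

No other pair $(\delta_U,\delta_V)$ forces a spanning ladder. For $1\le d<n$, delete from $K_{n,n}$ all edges between a $d$-subset of $U$ and an $(n-d)$-subset of $V$. The resulting graph has $\delta_U=d$ and $\delta_V=n-d$, and is not hamiltonian. For odd $n$, take two disjoint copies of $K_{(n-1)/2,(n-1)/2}$, and add nonadjacent vertices $u\in U$ and $v\in V$, each joined to all old vertices of the opposite part. Now $\delta_U=\delta_V=(n+1)/2$ and $\{u,v\}$ is a vertex cut. A ladder, however, stays connected when two nonadjacent vertices from opposite parts are deleted.

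Unlike the theorem of Moon and Moser, Theorem~\ref{main} does not extend to degree sums of nonadjacent pairs only. Let $s=\lfloor\sqrt{n/2}\rfloor$, and let $u\in U$ have neighborhood $\{v_1,\dots,v_s\}$. Split $U-u$ into $s$ nearly equal sets, join $v_i$ to the $i$th set, and join the rest of $V$ to all of $U-u$. Nonadjacent vertices from opposite parts have degree sum at least $n+s-1$, but $u$ lies on no 4-cycle.

The main new ingredient is Lemma~\ref{window}, which places the vertices of small degree with no loss in the degree condition. When both minimum degrees are linear, we use the division into an extremal and a non-extremal case, as in~\cite{CK,CDK}. Disjoint stars were used to balance an extremal partition in~\cite{CDK,Zhao}; for their use in inserting exceptional vertices into ladders, see also~\cite{CS}. That unequal minimum degrees can lower a threshold was observed for tilings by Czygrinow and DeBiasio~\cite{CD}. We do not know whether Theorem~\ref{main} holds for every $n$ outside the range covered by Theorem~\ref{small} below.

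\section{Notation and definitions}

All graphs are finite and simple. We write $N(x)$ for the neighborhood of a vertex $x$, and $N(X)=\bigcup_{x\in X}N(x)$. The number of edges between $X$ and $Y$ is $e(X,Y)$. An \emph{$s$-star} is a subgraph isomorphic to $K_{1,s}$, and $P_4$ is the path on four vertices. Subgraphs need not be induced. The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

\begin{DEF}
The \emph{ladder} $L_n$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$ and edges $a_ib_j$ for $|i-j|\le1$. The edges $a_ib_i$ are its \emph{rungs}.
\end{DEF}

\begin{DEF}
The \emph{windows} of a sequence $v_1,\dots,v_N$ of distinct elements are the sets
\[
W_i=\{v_j: 1\le j\le N,\ |i-j|\le 1\},\qquad 1\le i\le N.
\]
Windows with different indices are regarded as distinct.
\end{DEF}

Thus $G$ has a spanning ladder exactly when $V$ can be ordered so that the vertices $u\in U$ receive distinct windows, each contained in the corresponding $N(u)$.

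A pair $(A,B)$ of disjoint vertex sets has \emph{density} $e(A,B)/(|A||B|)$. It is \emph{$\ve$-regular} if its density differs by less than $\ve$ from that of $(X,Y)$ for all $X\subseteq A$ and $Y\subseteq B$ with $|X|>\ve|A|$ and $|Y|>\ve|B|$. Following~\cite{KSS}, it is \emph{$(\ve,\rho)$-super-regular} if all these pairs $(X,Y)$ have density greater than $\rho$, and every vertex is adjacent to more than a $\rho$-fraction of the opposite set.

\section{Proof of Theorem~\ref{main}}

By symmetry, let $\delta_U\le\delta_V$. Outside the excluded case we have $\delta_V>(n+1)/2$. Put $d=n+1-\delta_V$. Then
\begin{equation}\label{deg}
1\le d\le n/2,\qquad \delta_U\ge d,\qquad \delta_V=n+1-d.
\end{equation}
We distinguish three cases, using a small constant $\beta>0$.

\medskip
\noindent\textbf{Unbalanced Case.} $\delta_V\ge 11n/12$.

\smallskip
\noindent\textbf{Extremal Case.} $d>n/12$, and there are $X\subseteq U$ and $Y\subseteq V$ with
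\[
|X|,|Y|\ge n/20,\qquad |X|+|Y|\ge(1-\beta)n,\qquad e(X,Y)\le\beta n^2.
\]

\noindent\textbf{Non-extremal Case.} $d>n/12$, and there are no such sets.
\medskip

The next three theorems together prove Theorem~\ref{main}.

\begin{THM}\label{small}
For every $n$, if $\delta_V\ge 11n/12$ and $\delta_U+\delta_V\ge n+1$, then $G$ has a spanning ladder.
\end{THM}

\begin{THM}\label{extremal}
Let $1/n\ll\beta\ll1$. If $G$ satisfies \eqref{deg} and is in the Extremal Case, then $G$ has a spanning ladder.
\end{THM}

\begin{THM}\label{nonextremal}
Let $1/n\ll\beta\ll1$. If $G$ satisfies \eqref{deg} and is in the Non-extremal Case, then $G$ has a spanning ladder.
\end{THM}

The last two proofs use the following case of the Blow-up Lemma with target sets.

\begin{LEM}[Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}]\label{blowup}
For every $\rho>0$ there is $\ve>0$ with the following property. Let $(A,B)$ be a sufficiently large $(\ve,\rho)$-super-regular pair with $1/2\le|A|/|B|\le2$. Let $H(A',B')$ be a bipartite graph of maximum degree at most three with $|A'|=|A|$ and $|B'|=|B|$. Then $H$ embeds into $(A,B)$ with $A'$ mapped onto $A$. Moreover, for at most $\ve|A|$ vertices of $H$, we may require the image to lie in a prescribed set containing at least a $\rho$-fraction of the appropriate side.
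\end{LEM}

\subsection{Proof of Theorem~\ref{small}}

\begin{LEM}\label{window}
Let $m\ge1$, and let $S_1,\dots,S_m$ be finite sets of size at least $m+1$. Their union can be ordered as $v_1,\dots,v_N$ so that the sets $S_i$ receive distinct windows among $W_1,\dots,W_{N-1}$, each contained in the set that receives it.
\end{LEM}

\begin{proof}
A \emph{chain} is a sequence of distinct elements, cut into consecutive \emph{segments} of length at least three. The boundary between two successive segments is a \emph{joint}. Chains are labeled as follows.
\begin{itemize}
\item Each triple of consecutive elements inside a segment has a label $i$ such that $S_i$ contains the triple.
\item Each joint has a label $i$ such that $S_i$ contains the two elements before the joint and the two elements after it.
\end{itemize}
Two consecutive triples straddle each joint, and the set labeling the joint contains both. We build a family of disjoint chains, introducing the labels in order and using each label once. Elements in no chain are called \emph{unused}.

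Suppose the labels $1,\dots,i-1$ are in use, and let $S=S_i$. If $S$ contains a triple straddling a joint, give that triple the label $i$, give the other straddling triple the old label of the joint, and merge the two segments. This introduces $i$. Assume from now on that $S$ contains no such triple.

Define the \emph{excess} $x(C)$ of a chain $C$ as $|S\cap C|$ minus the number of labels on $C$. We show that
\begin{itemize}
\item[$(*)$] if $x(C)\ge1$, then $C$ can be reordered, as a chain with the same labels, so that its first two elements lie in $S$.
\end{itemize}
Give an end of a segment the value $2$ if its two outermost elements lie in $S$, the value $1$ if the outermost does and the next does not, and the value $0$ otherwise. For a segment $B$ put $s(B)=2-|B\setminus S|$. The two values of $B$ sum to at least $2s(B)$. This is clear unless $B\setminus S$ is a single element. In that case either some end has value $2$, or $B$ has length three, its middle element is missing from $S$, and both values are $1$.

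The two values at a joint sum to at most $2$, since otherwise $S$ contains a straddling triple. If $C$ has segments $B_1,\dots,B_r$, then $x(C)=\sum_h s(B_h)-(r-1)$. Hence the values at the two outer ends of $C$ sum to at least
\[
2\sum_h s(B_h)-2(r-1)=2x(C)\ge2.
\]
If one of them is $2$, we are done after possibly reversing $C$. Otherwise both are $1$, and all the inequalities above are equalities. In particular, $s(B_1)=1$ and both values of $B_1$ are $1$. So $B_1=(a,b,c)$ with $a,c\in S$. Replace it by $(a,c,b)$. The label of the next joint, if there is one, remains valid, because its set contains both $b$ and $c$. This proves $(*)$.

Let $z$ be the number of unused elements of $S$. Then
\begin{equation}\label{excess}
z+\sum_C x(C)=|S|-(i-1)\ge m-i+2.
\end{equation}
Suppose $i<m$, so that the right side is at least $3$. If $z\ge3$, three unused elements of $S$ form a new chain labeled $i$. If $z\in\{1,2\}$, some chain has positive excess. Apply $(*)$ to it, put an unused element of $S$ in front, and give the new triple the label $i$. If $z=0$, two chains have positive excess, because the outer values show that every excess is at most $2$. Apply $(*)$ to both, reverse one, and concatenate them at a new joint labeled $i$.

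Finally let $i=m$. By \eqref{excess} and $(*)$, either $S$ contains two unused elements or it contains the first two elements of a chain. Put these elements, or this chain, first, and give $W_1$ to $S$. (This step is omitted if the label $m$ was introduced at a joint.) List all remaining chains and unused elements afterwards. Each label on a triple receives that triple, and each label on a joint receives one of its straddling triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Let $t=n-\delta_V\le n/12$, so that $\delta_U\ge t+1$. If $t=0$, then $G$ is complete bipartite, so let $t\ge1$. Let $\Lambda$ be the set of vertices of $U$ with more than $n/4$ non-neighbors in $V$. At most $nt$ edges are missing between $U$ and $V$, so $|\Lambda|<4t\le n/3$.

Choose $X\subseteq\Lambda$, possibly empty, to maximize $3|X|-|N(X)|$. Then $|N(X)|\le3|X|<n$. Some vertex of $V$ therefore has no neighbor in $X$, which gives $|X|\le t$. If $X\ne\emptyset$, order $N(X)$ by applying Lemma~\ref{window} to the sets $N(u)$, $u\in X$.

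By the choice of $X$, every $Y\subseteq\Lambda\setminus X$ satisfies $|N(Y)\setminus N(X)|\ge3|Y|$. Hall's theorem gives disjoint triples in $V\setminus N(X)$, one inside $N(u)$ for each $u\in\Lambda\setminus X$. Order $V$ by listing $N(X)$, then these triples one after another, and then the remaining vertices. Say that a window \emph{fits} $u$ if it is contained in $N(u)$. The vertices of $\Lambda$ now have distinct fitting windows.

We check Hall's condition between $U$ and the $n$ windows. Let $Z\subseteq U$. The condition holds if $Z\subseteq\Lambda$. If $|Z|>3t$, every window fits a vertex of $Z$, since a window fails to fit at most $3t$ vertices. Otherwise $|Z|\le3t$ and $Z$ contains a vertex $u\notin\Lambda$. Each non-neighbor of $u$ lies in at most three windows, so at least $n/4\ge3t$ windows fit $u$. Thus all of $U$ can be matched to fitting windows.
\end{proof}

\subsection{Proof of Theorem~\ref{extremal}}

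Put $\gamma=10^{-5}$ and $\alpha=10\sqrt\beta$, so that $\alpha\ll\gamma$.

\subsubsection{Preparing the partition}

Start with the \emph{classes} $U_1=X$, $V_1=V\setminus Y$, $U_2=U\setminus X$ and $V_2=Y$. We call $U_i\cup V_i$ the $i$th \emph{block}. Averaging the degrees over $X$ and over $Y$ gives $|Y|\le n-d+20\beta n$ and $|X|\le d+20\beta n$. So $|U_1|$ and $|V_1|$ are within $21\beta n$ of $d$, while $|U_2|$ and $|V_2|$ are within $21\beta n$ of $n-d$. By \eqref{deg} and $e(X,Y)\le\beta n^2$, at most $22\beta n^2$ edges are missing between $U_i$ and $V_i$ for each $i$.

Call a vertex \emph{bad} if it has more than $\alpha n$ non-neighbors in the opposite class of its block. At most $\alpha n$ vertices are bad. Call a vertex \emph{$i$-heavy} if it has at least $\gamma n$ neighbors in the $i$th block, and \emph{flexible} if it is both 1-heavy and 2-heavy. These three terms always refer to the initial partition.

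Every vertex is heavy for some block, and a vertex that is not bad is heavy for its own. Put each bad vertex into a block for which it is heavy. Define
\[
j=|U_1|-|V_1|=|V_2|-|U_2|,\qquad F=G[U_1\cup V_2],\qquad F'=G[U_2\cup V_1],
\]
always with respect to the current partition. At this point $|j|\le2\alpha n$. While $j>0$ and $F$ contains a flexible vertex, or $j<0$ and $F'$ contains one, move that vertex to the other block. Each move reduces $|j|$ by one.

At most $3\alpha n$ moves have been made, and every vertex is heavy for its own block. Call a vertex \emph{good} if it is not bad and has not been moved. We have the following properties.
\begin{itemize}
\item[(P1)] The sizes $|U_1|,|V_1|$ are within $4\alpha n$ of $d$, and $|U_2|,|V_2|$ are within $4\alpha n$ of $n-d$. At most $3\alpha n$ vertices are not good.
\item[(P2)] Every vertex has at least $(\gamma-4\alpha)n$ neighbors in its block. A good vertex has at most $5\alpha n$ non-neighbors in the opposite class of its block.
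\item[(P3)] A non-flexible vertex has at most $2\gamma n$ neighbors outside its block.
\end{itemize}

If $d\le0.49n$, then \eqref{deg} and (P1) give
\begin{equation}\label{skew}
|V_2|\ge|U_1|+0.01n,\qquad |N(v)\cap U_2|\ge0.01n\quad\text{for all }v\in V_1.
\end{equation}
All vertices of $V_1$ are then flexible, so $j\ge0$. By (P3), a non-flexible vertex of $F$ has at most $3\gamma n$ non-neighbors in the opposite class of its block.

If $d>0.49n$, all four classes have size between $0.48n$ and $0.52n$, and every non-flexible vertex has at least $0.48n$ neighbors in its block. In this range we use no finer estimate of the class sizes, so we may exchange the names of the blocks. In both ranges we therefore assume $j\ge0$.

Let $p$ and $q$ be the minimum degrees in $F$ of the vertices of $U_1$ and of $V_2$, respectively. By \eqref{deg},
\begin{equation}\label{pq}
p\ge d-|V_1|,\qquad q\ge|U_1|+1-d,\qquad\text{and so}\qquad p+q\ge j+1.
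\end{equation}

\subsubsection{Connectors and stars}

A \emph{square connector} is a 4-cycle with one vertex in each class. It has \emph{weight} $0$. A 2-star, 3-star or $P_4$ has weight $1$ if it lies in $F$, and weight $-1$ if it lies in $F'$. It is \emph{admissible} if any two of its vertices from the same class have at least $\gamma n/2$ common neighbors in their block. A \emph{path connector} is an admissible $P_4$.

By the estimates above, two vertices of one class satisfy this condition, with room to spare, in each of the following situations:
\begin{itemize}
\item one of them is good;
\item both are non-flexible vertices of $F$;
\item both are non-flexible and $d>0.49n$.
\end{itemize}

\begin{CLA}\label{embed}
Suppose there is a family of at most $3\alpha n$ disjoint connectors and admissible stars, of total weight $j$, which consists of 3-stars together with either
\begin{itemize}
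\item[\rm(a)] one connector and, for each block, at most one 2-star with leaves in that block; or
\item[\rm(b)] two square connectors and at most two 2-stars, with leaves in the second block.
\end{itemize}
Then $G$ has a spanning ladder. The same holds if at most two more flexible vertices have first been moved, whatever the sign of $j$ then is.
\end{CLA}

\begin{proof}
Transfer the center of every star to the block of its leaves. If there is a path connector, transfer its inner vertex in $U$ to the other block. Each transfer reduces $j$ by the corresponding weight, so both blocks become balanced. Let $m$ be the new size of $U_1$.

In case (a), allot the first $m$ rungs of $L_n$ to the first block and the rest to the second. In case (b), allot $m$ consecutive rungs in the middle to the first block and the rest to the second. We fix the following images in advance.

A square connector is the image of two consecutive rungs allotted to different blocks. For a path connector $u'vuv'$ in $F$, with $u',u\in U$, we map $a_m,b_{m+1},a_{m+1},b_{m+2}$ to $u',v,u,v'$, respectively. A path connector in $F'$ is handled in the mirror-image way. A 2-star is the image of a vertex on an end rung together with its two neighbors. A 3-star is the image of a vertex of degree three together with its neighbors. Each star is placed among the rungs allotted to its block. Since the family is small, we can keep its members at least five rungs apart.

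Every edge of $L_n$ between vertices allotted to different blocks now has an embedded end. Each unembedded vertex has at most two embedded neighbors. By (P2) and admissibility, their images have at least $\gamma n/3$ common neighbors among the unused vertices of the required block. We take these as its target set. Only $O(\alpha n)$ vertices receive a target set.

The unused vertices of each block form a pair with minimum degree at least $\gamma n/3$ and with $O(\alpha n^2)$ missing edges. Its sides have size at least $n/13$ and differ in size by $O(\alpha n)$. As $\alpha\ll\gamma$, Lemma~\ref{blowup} with $\rho=\gamma/4$ completes the embedding in both blocks.
\end{proof}

The inequality $d\le n/2$ implies that any two vertices of $V$ have at least $2(n+1-d)-n\ge2$ common neighbors.

\begin{CLA}\label{square}
If $v'\in V_2$ has exactly one neighbor $u$ in $U_1$, then some square connector contains $u$ and $v'$.
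\end{CLA}

\begin{proof}
Choose $v\in N(u)\cap V_1$. The vertices $v$ and $v'$ have a second common neighbor, and it must lie in $U_2$.
\end{proof}

\begin{CLA}\label{stars}
Let $j>0$, $P\in\{U_1,V_2\}$, $s\in\{2,3\}$ and $r\ge1$. If $e(F)\ge(s-1)|P|+rn/1000$, then $F$ contains $r$ disjoint admissible $s$-stars centered in $P$ and avoiding any given set of at most eight vertices.
\end{CLA}

\begin{proof}
Since $j>0$, no vertex of $F$ is flexible. So $F$ has maximum degree at most $2\gamma n$, and all its stars are admissible. Suppose a maximal family has fewer than $r$ stars. Delete its vertices and the forbidden ones. Every remaining vertex of $P$ has degree at most $s-1$, so
\[
e(F)\le(s-1)|P|+2\gamma n(4r+8)<(s-1)|P|+rn/1000,
\]
a contradiction.
\end{proof}

\subsubsection{Finding the family}

It remains to find a family as in Claim~\ref{embed}.

\medskip
\noindent\textbf{Case 1: $j=0$.}
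By \eqref{pq}, $F$ has an edge. A \emph{corrector} of $F$ is a flexible vertex of $F$ if there is one, and otherwise a 2-star of $F$, which is then admissible. To \emph{apply} it is to move the flexible vertex to the other block, or to add the 2-star to our family. Either action raises the total weight minus $j$ by one. If $F$ has no corrector, then its edges form a nonempty matching, and Claim~\ref{square} gives a square connector, which suffices. So fix a corrector of $F$.

Suppose $d\le0.49n$. By \eqref{skew}, the good vertices of $F'$ span $\Omega(n^2)$ edges, and hence a path connector of weight $-1$. It is disjoint from the corrector of $F$, and applying this corrector finishes the proof.

Suppose $d>0.49n$. By symmetry we may also fix a corrector of $F'$, whose application lowers the total weight minus $j$ by one. At most $|U_1|/2\le0.26n$ vertices of $V_2$ have two neighbors of degree one in $F$. Choose a good $v'\in V_2$ that is not one of them and lies outside the correctors. Choose $v\in V_1$ in the same way with respect to $F'$. Let $x$ and $y$ be two common neighbors of $v$ and $v'$.

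If $x$ and $y$ lie in different classes, we have a square connector and are done. By symmetry, assume $x,y\in U_1$. If one of them is flexible, move it to $U_2$. This gives a square connector and $j=-1$. If neither is flexible, then by the choice of $v'$ one of them, say $y$, has another neighbor $v''\in V_2$. Now $xv'yv''$ is a path connector of weight $1$, and $j=0$. In both situations the connector avoids the corrector of $F'$, and applying this corrector gives a family of type (a).

\medskip
\noindent\textbf{Case 2: $j>0$ and $d>0.49n$.}
Every $P_4$ in $F$ is a path connector. Let $M=\max\{p,q\}$, and let $P\in\{U_1,V_2\}$ have minimum degree $M$ in $F$. By \eqref{pq}, $j\le2M-1$.

Suppose $M\ge2$. The other class of $F$ has fewer than $2|P|$ vertices, so two vertices of $P$ share a neighbor, and $F$ contains a $P_4$. We need $j-1$ further stars, and none if $j=1$. If $M\ge3$, then $e(F)-2|P|\ge0.48(M-2)n$ and $j-1\le4(M-2)$, so Claim~\ref{stars} supplies $j-1$ disjoint 3-stars. If $M=2$ and $j=2$, it supplies one 2-star. If $M=2$ and $j=3$, then $p=q=2$, and it supplies first a 2-star centered in $U_1$ and then one centered in $V_2$. Each time we obtain a family of type (a).

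Suppose $M=1$. Then $j=p=q=1$, and \eqref{pq} gives $|U_1|\le d\le n/2$. Thus $|V_2|=n-|U_1|+1>|U_1|$, and $F$ has a 2-star centered at some $u_0\in U_1$. If $F$ contains a $P_4$, this connector alone suffices. Otherwise $F$ is a forest of stars, so at most $|U_1|/2$ vertices of $V_2$ have degree greater than one in $F$. By (P3) we can choose $v'\in V_2\setminus N(u_0)$ of degree one in $F$. Claim~\ref{square} gives a square connector disjoint from the 2-star, and together they form a family of type (a).

\medskip
\noindent\textbf{Case 3: $j>0$ and $d\le0.49n$.}
The graph $F$ has at least $n/13$ edges and maximum degree at most $2\gamma n$, so it has two disjoint edges. Let $uv'$ be either of them, with $u\in U_1$, and choose $v\in N(u)\cap V_1$. Since $v'$ has at most $3\gamma n$ non-neighbors in $U_2$, \eqref{skew} shows that $v$ and $v'$ have linearly many common neighbors there. Hence the two edges extend to disjoint square connectors.

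Suppose $j\le2$. By \eqref{pq}, $p\ge2$ or $q\ge1$, and so $e(F)\ge|U_1|+0.01n$. Claim~\ref{stars} gives $j$ disjoint 2-stars centered in $U_1$ that avoid the connectors.

Suppose $j\ge3$. If $q\ge p$, then $q\ge\max\{2,j/2\}$, and \eqref{skew} gives $e(F)-2|U_1|\ge0.01qn\ge jn/200$. If $p>q$, then $p\ge\max\{3,j/2\}$, and $e(F)-2|U_1|\ge(p-2)n/13\ge jn/78$. Claim~\ref{stars} gives $j$ disjoint 3-stars that avoid the connectors.

In either event we have a family of type (b). This proves Theorem~\ref{extremal}. \qed

\subsection{Proof of Theorem~\ref{nonextremal}}

We split $G$ into balanced super-regular pairs, join consecutive pairs by 4-cycles, and find a spanning ladder in each pair.

\subsubsection{The reduced graph}

We use the bipartite degree form of the Regularity Lemma~\cite{Sz}; see~\cite{CDK,Zhao}.

\begin{LEM}\label{regularity}
For every $\ve>0$ there is $K$ such that the following holds for all $\rho\in[0,1]$ and all bipartite graphs $G(U,V)$ with $|U|=|V|=n\ge K$. There are partitions $U=U_0\cup\dots\cup U_k$ and $V=V_0\cup\dots\cup V_k$, with $k\le K$, and a spanning subgraph $G'$ such that
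\begin{itemize}
\item $|U_0|=|V_0|\le\ve n$, and all the other sets, called clusters, have the same size $m$;
\item $\deg_{G'}(x)\ge\deg_G(x)-(\rho+\ve)n$ for every vertex $x$;
\item in $G'$, each pair $(U_i,V_h)$ with $i,h\ge1$ is $\ve$-regular, of density $0$ or greater than $\rho$.
\end{itemize}
\end{LEM}

Choose $1/n\ll\ve\ll\rho\ll\beta$ and apply the lemma. Let $R$ be the bipartite graph on the clusters whose edges are the pairs of positive density in $G'$. By \eqref{deg}, each $U_i$ has degree at least $k/13$ in $R$, and each $V_i$ has degree at least $0.49k$.

\begin{CLA}\label{expand}
If $\mathcal X$ is a nonempty set of clusters in $U$, then
\[
|N_R(\mathcal X)|\ge\min\{k,\ |\mathcal X|+\beta k/2\}.
\]
\end{CLA}

\begin{proof}
Let $\mathcal Y$ be the set of clusters in $V$ outside $N_R(\mathcal X)$, and assume that it is nonempty. We must show $|\mathcal X|+|\mathcal Y|\le(1-\beta/2)k$. Both sets have size at most $k-k/13$, so this holds if one of them has size less than $k/19$. Otherwise their unions $X$ and $Y$ have size at least $n/20$, and $e(X,Y)\le(\rho+\ve)n^2\le\beta n^2$. As $G$ is not extremal, $|X|+|Y|<(1-\beta)n$. The bound follows from $km\ge(1-\ve)n$.
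\end{proof}

By Hall's theorem, $R$ has a perfect matching. Its components are therefore balanced, and Claim~\ref{expand} shows that $R$ is connected.

Join two clusters in $V$ if they have a common neighbor in $R$. This graph is connected, and its independence number is at most two because $0.49k>k/3$. Every such graph has a hamiltonian path~\cite{CE}. So we may number the clusters so that $U_iV_i\in E(R)$ for all $i$, and $V_i,V_{i+1}$ have a common neighbor in $R$ for all $i<k$.

\subsubsection{Constructing the ladder}

Say that a vertex is \emph{attached} to a cluster if it has at least $\rho m/2$ neighbors in it. Every vertex is attached to at least $k/13$ clusters, since its degree exceeds $n/12$. For each edge of $R$, regularity shows that all but at most $\ve m$ vertices of either cluster are attached to the other.

\begin{CLA}
There are disjoint 4-cycles $x_iv_iy_iw_i$, $1\le i<k$, with the following properties. The vertex $v_i\in V_i$ is attached to $U_i$, the vertex $w_i\in V_{i+1}$ is attached to $U_{i+1}$, and $x_i,y_i$ are attached to both $V_i$ and $V_{i+1}$.
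\end{CLA}

\begin{proof}
We choose the cycles in turn. A common neighbor of $V_i$ and $V_{i+1}$ in $R$ contains more than $9/\rho^2$ unused vertices attached to both. Each of them is adjacent to both members of at least $(\rho m/3)^2$ eligible pairs $(v_i,w_i)$ of unused vertices. There are only $m^2$ pairs, so two of these vertices share a pair.
\end{proof}

Start with $A_i=U_i$ and $B_i=V_i$ for $1\le i\le k$. Move $x_i$ to $A_i$ and $y_i$ to $A_{i+1}$. Remove all other vertices of $U_i$ that are not attached to $V_i$, and all vertices of $V_i$ that are not attached to $U_i$. Together with $U_0$ and $V_0$, this leaves at most $2\ve n$ vertices on each side to be placed.

Put each such $u\in U$ into a set $A_i$ for which $u$ is attached to $V_i$, and treat the vertices of $V$ likewise. Each vertex has at least $k/13$ choices, so we can do this greedily with no set receiving more than $30\ve m$ of them. The differences $e_i=|A_i|-|B_i|$ now satisfy $|e_i|\le32\ve m$ and $\sum_i e_i=0$.

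Let $c=\lceil\sqrt\ve\,m\rceil$. In $R$, replace each $U_i$ by $c$ copies and each $V_h$ by $c-e_h$ copies. The two sides have equal size. Hall's condition holds by Claim~\ref{expand}: if $N_R(\mathcal X)$ is not the whole side, then it has at least
\[
c\bigl(|\mathcal X|+\beta k/2\bigr)-32\ve mk\ge c|\mathcal X|
\]
copies. Take a perfect matching. For each of its edges, between a copy of $U_i$ and a copy of $V_h$, choose a new vertex of $A_i\cap U_i$ that is attached to $V_h$ and lies on none of the 4-cycles, and assign it to $A_h$. There are always enough choices. Afterwards $|A_i|=|B_i|$ for every $i$.

The sets $A_i$ and $B_i$ differ from $U_i$ and $V_i$ in at most $3\sqrt\ve\,m$ vertices each. Every vertex of $A_i$ is attached to $V_i$, and every vertex of $B_i$ is attached to $U_i$. Hence $(A_i,B_i)$ is $(\ve^{1/4},\rho/4)$-super-regular, even after the vertices of the 4-cycles are deleted.

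Apply Lemma~\ref{blowup} to each of these smaller pairs, with the neighborhoods of the deleted vertices as target sets for the end rungs. Adding the deleted vertices back gives a spanning ladder of $(A_i,B_i)$ whose first rung is $y_{i-1}w_{i-1}$ if $i>1$, and whose last rung is $x_iv_i$ if $i<k$. The edges $x_iw_i$ and $y_iv_i$ join these ladders into a spanning ladder of $G$. This proves Theorem~\ref{nonextremal}, and with it Theorem~\ref{main}. \qed

\end{document}
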